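\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\sE{{\mathcal E}}
\def\sF{{\mathcal F}}
\def\sH{{\mathcal H}}
\def\sL{{\mathcal L}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Heat kernels for the nonlocal Neumann problem]{Heat kernel estimates for the nonlocal Neumann problem in arbitrary open sets and for stable-like forms with arbitrary weights}
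\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an arbitrary open subset of $\R^d$ and $0<\alpha<2$. We prove two-sided estimates, valid for all times, for the heat kernel of the fractional Laplacian in $D$ with the nonlocal Neumann condition. The constants depend only on $d$ and $\alpha$. This is a special case of a theorem for Dirichlet forms on $L^2(\mu)$ with jump measure comparable to $|x-z|^{-d-\alpha}\mu(dx)\,dz$, where $\mu$ is any measure integrating $(1+|x|)^{-d-\alpha}$. Neither volume doubling nor a bound on the tails of the jump kernel is assumed. The heat kernel is always dominated by one explicit Markov kernel, and is comparable to it if and only if $\mu$ is doubling with an exponent smaller than $d+\alpha$. We also obtain sharp Green function estimates for every $\mu$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{s:intro}

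Two hypotheses support most known two-sided heat kernel estimates for symmetric jump processes, from the theorem of Chen and Kumagai \cite{CK03} to the characterizations in \cite{CKW21,GHH18,Mu26}. The reference measure is doubling, and the rate of jumps longer than a given length is bounded uniformly in the starting point. The nonlocal Neumann problem of Dipierro, Ros-Oton and Valdinoci \cite{DRV17},
\begin{equation}\label{e:Neumann}
\partial_tu=\Delta^{\alpha/2}u\quad\text{in }D,\qquad \int_D\frac{u(t,z)-u(t,x)}{|x-z|^{d+\alpha}}\,dx=0\quad\text{for }z\notin\overline D,
\end{equation}
violates the second hypothesis even in a ball, and the first in a general open set. The corresponding process moves in $D$ as an $\alpha$-stable process. When it jumps to an exterior point $z$, it is returned at once to $D$ with density proportional to $|z-\cdot|^{-d-\alpha}$; see \cite{Vo21}.

For Lipschitz sets much is now known. The jump kernel of the process has a logarithmic singularity at the boundary \cite{Ab20,AFR}, and boundary regularity of solutions was studied in \cite{AFR,DRVW}. Cho, Kim, Song and Vondra\v cek \cite{CKSV25}, building on \cite{CK25}, obtained heat kernel estimates for a class of jump kernels blowing up at the boundary. For \eqref{e:Neumann} in a bounded Lipschitz set and for bounded times, their result reads
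\begin{equation}\label{e:CKSV}
p(t,x,y)\asymp t^{-d/\alpha}\wedge\left(\frac{t}{|x-y|^{d+\alpha}}\log\left(e+\frac{|x-y|^2}{(\delta_D(x)\vee t^{1/\alpha})(\delta_D(y)\vee t^{1/\alpha})}\right)\right),
\end{equation}
where $\delta_D(x):=\dist(x,D^c)$. In \cite{CKSV26a,CKSV26b} they treated the killed processes in $C^{1,\eta}$ open sets, and showed that their heat kernels factor into the conservative kernel and two survival probabilities. These works start from a formula for the jump kernel in terms of $\delta_D$, and use that $D$ is fat. Neither ingredient is available for a rough set.

In this paper we show that no geometric assumption is needed. We estimate the heat kernel of \eqref{e:Neumann} from both sides in every open set, for all times, with constants that do not depend on the set. The classical Neumann Laplacian behaves quite differently: on a bounded domain it can have essential spectrum \cite{HSS91}. The closest analogue known to us is on the Dirichlet side, namely the boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08}, which also holds uniformly over all open sets.

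\medskip
The set $D$ enters our proofs only through the measure $\1_D\,dx$, and this measure can be replaced by any other. Let $d\ge1$ and $\alpha\in(0,2)$. Our only assumption is the following.

\medskip\noindent
{\bf (A)} $\mu$ is a non-zero Borel measure on $\R^d$ with $\int(1+|x|)^{-d-\alpha}\mu(dx)<\infty$, and $J$ is a Borel function on $\R^d\times\R^d$ such that, for some $\Lambda\ge1$,
\[
\Lambda^{-1}|x-z|^{-d-\alpha}\le J(x,z)\le\Lambda|x-z|^{-d-\alpha}\quad\text{for all }x\ne z.
\]

Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ be the inner product and norm of $L^2(\mu)$, and $m_d$ the Lebesgue measure. Define
\begin{equation}\label{e:form}
\sE(u,v):=\iint (u(x)-u(z))(v(x)-v(z))J(x,z)\,\mu(dx)\,dz,\qquad \sE_\lambda:=\sE+\lambda\la\cdot,\cdot\ra.
\end{equation}
The condition on $\mu$ in {\bf (A)} is exactly what makes $\sE$ finite on $C_c^\infty(\R^d)$. Let $\sF$ be the space of Borel functions $u$ on $\R^d$ with $\sE_1(u,u)<\infty$, identified when they agree $(\mu+m_d)$-almost everywhere, and put
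\[
\sH:=\{u\in\sF:\ \sE(u,v)=0\text{ for all }v\in\sF\text{ that vanish $\mu$-a.e.}\}.
\]
Each $u\in\sF$ agrees $\mu$-a.e.\ with exactly one element of $\sH$, its extension of least energy. In this way $(\sE,\sH)$ is a regular Dirichlet form on $L^2(\supp\mu;\mu)$; see Subsection \ref{ss:form}. Let $(P_t)_{t>0}$ be its semigroup. Problem \eqref{e:Neumann} corresponds to $\mu=\1_D\,dx$.

For $\mu=w\,dx$ the symmetrized jump kernel is comparable to $(w(x)+w(z))|x-z|^{-d-\alpha}$, so \eqref{e:form} is a nonlocal counterpart of $\int|\nabla u|^2w\,dx$. Functional inequalities for such forms were studied by Wang and Wang \cite{WW15}. A regularity theory for a different family of weighted nonlocal forms was developed in \cite{BDOR} under a Muckenhoupt condition. Here the weight may vanish, blow up or oscillate at any rate, and $\mu$ may be singular.

For $r>0$ and $x,y\in\R^d$ set
\[
k_r(x,y):=\Big(1+\frac{|x-y|}r\Big)^{-d-\alpha},\qquad V(x,r):=\int k_r(x,w)\,\mu(dw),\qquad\omega:=\int k_1(0,z)\,dz.
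\]
The probability density $q(t,x,y):=\omega^{-1}t^{-d/\alpha}k_{t^{1/\alpha}}(x,y)$ is comparable to the $\alpha$-stable one. Our estimates are expressed through
\begin{equation}\label{e:ptilde}
\wt p(t,x,y):=\int_{\R^d}\frac{q(t,x,z)\,q(t,z,y)}{\int q(t,z,w)\,\mu(dw)}\,dz .
\end{equation}
This is a symmetric Markov kernel with respect to $\mu$. It describes one free step from $x$ to $z$, followed by a return to the support of $\mu$. On the diagonal, $\wt p(t,x,x)\asymp 1/V(x,t^{1/\alpha})$.

\begin{defn}
Let $\theta\in(0,1]$. A point $w\in\R^d$ is \emph{$\theta$-thick at time $t$} if
\[
\mu(B(w,t^{1/\alpha}))\ge\theta\, V(w,t^{1/\alpha}).
\]
We write $T_\theta(t)$ for the Borel set of all such points.
\end{defn}

\emph{Throughout the paper we assume {\bf (A)}. Unless stated otherwise, constants depend only on $d$, $\alpha$ and $\Lambda$. Relations between kernels are understood to hold $\mu\otimes\mu$-almost everywhere.}

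\begin{thm}\label{t:main1}
The semigroup $(P_t)$ has a heat kernel $p(t,x,y)$ with respect to $\mu$, and there is $C>0$ such that
\[
p(t,x,y)\le C\,\wt p(t,x,y)\quad\text{for all }t>0.
\]
For every $\theta\in(0,1]$ there is $c(\theta)>0$ such that $p(t,x,y)\ge c(\theta)\,\wt p(t,x,y)$ whenever $x$ or $y$ is at distance less than $t^{1/\alpha}$ from $T_\theta(t)$.
\end{thm}

When both points are far from the thick set, $p$ can be much smaller than $\wt p$, because the process is thrown out of regions of small mass in a time much shorter than $t$. The next theorem covers all pairs of points.

\begin{thm}\label{t:main2}
There are $\eta\in(0,1]$ and $C>0$ such that, with
\[
\Pi(s,x,y):=\int_{T_\eta(s)}\wt p(s,x,w)\,\wt p(s,w,y)\,\mu(dw),
\]
we have for all $t>0$
\begin{equation}\label{e:main2}
\sup_{0<s\le t}e^{-Ct/s}\,\Pi(s,x,y)\le p(t,x,y)\le C\sup_{0<s\le t}e^{-t/(4s)}\,\Pi(s,x,y).
\end{equation}
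\end{thm}

As in Aronson's Gaussian bounds, the constants in the two exponentials cannot be taken equal; see Example \ref{ex:atoms}. Our third theorem identifies the measures for which \eqref{e:main2} reduces to $p\asymp\wt p$.

\begin{thm}\label{t:main3}
The following are equivalent, with constants that may depend on $\mu$.
\begin{enumerate}
\item[(i)] $p(t,x,y)\asymp\wt p(t,x,y)$, uniformly in $t>0$.
\item[(ii)] There is $\theta\in(0,1]$ such that $\supp\mu\subset T_\theta(t)$ for all $t>0$.
\item[(iii)] There are $n<d+\alpha$ and $C>0$ such that
\[
\mu(B(x,R))\le C(R/r)^n\mu(B(x,r))\quad\text{for all $x\in\supp\mu$ and $0<r\le R$}.
\]
\end{enumerate}
\end{thm}

From Theorem \ref{t:main2} we derive, again for every $\mu$, sharp estimates of the Green function (Theorem \ref{t:green}) and two-sided estimates of $\|P_t\|_{1\to\infty}$ and of the heat trace (Theorem \ref{t:norms}). We do not consider killing. The class \eqref{e:form} and the class of kernels in \cite{CKSV25,CKSV26b} share the Neumann example, but neither contains the other.

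\medskip
\textbf{Organization of the paper.} Section \ref{s:examples} applies the theorems to the Neumann problem and to weighted forms. Nothing in it is used later.

Section \ref{s:prelim} contains the basic tools. We never estimate the jump kernel of $(\sE,\sH)$. We work with functions on all of $\R^d$ and with two long-range averages, one with respect to $m_d$ and one with respect to $\mu$. The function $V(x,r)$ is doubling whatever $\mu$ is, and it takes the place of the volume of a ball. The central statement is Lemma \ref{l:DG}, a De Giorgi lemma in which the uncontrolled part of the tail is cancelled by a term of favorable sign in the energy identity. The use of this term goes back to Caffarelli, Chan and Vasseur \cite{CCV11} and Cozzi \cite{Co17}. Deriving mean value inequalities from a Faber--Krahn inequality is also a known scheme; see \cite{Gr09,CKW21,GHH18}.

Section \ref{s:upper} proves the upper bound by two absorption arguments. Section \ref{s:lower} proves the lower bound near thick points from a weak Harnack inequality. In Section \ref{s:proofs} we obtain Theorem \ref{t:main2} by sorting paths according to the coarsest dyadic time scale at which they meet a thick point, and we prove the remaining results.

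\medskip
\textbf{Notation.} Balls are open, $u_+:=u\vee0$ and $u_-:=(-u)\vee0$. We write $f\asymp g$ if $f/g$ lies between two positive constants. The constants $c$ and $C$ may change from line to line, while $c_1,c_2,\dots$ are fixed within each proof. For functions on $\R^d$, ``a.e.''\ and $\|\cdot\|_\infty$ refer to $\mu+m_d$. We write $L_+$ for the set of bounded non-negative functions in $L^2(\mu)$, and $\sF_U$ for the closed subspace of functions in $\sF$ that vanish a.e.\ outside $U$. Finally, $a:=2(d+\alpha)$.

\section{Examples}\label{s:examples}

\subsection{The nonlocal Neumann problem}
Let $D\subset\R^d$ be any non-empty open set, and let $J^\alpha(x,z)=A_{d,-\alpha}|x-z|^{-d-\alpha}$ be the kernel of $\Delta^{\alpha/2}$. Take $\mu=\1_D\,dx$ and $J(x,z)=(1-\frac12\1_D(z))J^\alpha(x,z)$. Then {\bf (A)} holds with $\Lambda=\Lambda(d,\alpha)$, and
\[
\sE(u,u)=\frac12\iint_{\R^{2d}\setminus(D^c\times D^c)}(u(x)-u(z))^2J^\alpha(x,z)\,dx\,dz
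\]
is the energy of \cite{DRV17}. Minimizing over $u(z)$ for $z\notin\overline D$ gives the exterior condition in \eqref{e:Neumann}. If $m_d(\partial D)=0$, the minimal energy is
\[
\frac12\iint_{D\times D}(u(x)-u(y))^2\bigg(J^\alpha(x,y)+\int_{D^c}\frac{J^\alpha(x,z)J^\alpha(z,y)}{\int_DJ^\alpha(z,w)\,dw}\,dz\bigg)dx\,dy,
\]
which is the form found in \cite{Ab20}. By Lemma \ref{l:form}(ii), smooth functions are a core. Hence for the Lipschitz sets considered in \cite{CKSV25,CKSV26b}, our $p$ is the conservative heat kernel studied there.

\begin{example}[Bounded sets]
If $D$ is bounded, then $V(x,r)\ge m_d(D)(1+\diam(D)/r)^{-d-\alpha}$ for $x\in D$. Theorem \ref{t:main1} and \eqref{e:h-bounds} below give
\begin{equation}\label{e:ultra}
p(t,x,y)\le\frac{C(d,\alpha)}{m_d(D)}\Big(1+\frac{\diam(D)}{t^{1/\alpha}}\Big)^{d+\alpha}.
\end{equation}
So in every bounded open set the nonlocal Neumann semigroup is ultracontractive, its generator has discrete spectrum, and all eigenfunctions are bounded.
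\end{example}

In the remaining examples, comparison constants may depend on the set or measure.

\begin{example}[Sets with measure density]
Suppose that $m_d(D\cap B(x,r))\ge cr^d$ for $x\in D$ and $r<\diam(D)$. Then Theorem \ref{t:main3}(iii) holds with $n=d$, so $p\asymp\wt p$ for all times. If $D$ is unbounded, then $V(z,r)\asymp r^d(1+\dist(z,D)/r)^{-\alpha}$, and therefore
\[
p(t,x,y)\asymp\int_{\R^d}q(t,x,z)\,q(t,z,y)\Big(1+\frac{\dist(z,D)^\alpha}{t}\Big)dz.
\]
In a half-space, each dyadic annulus around $x$ with radius between $\delta_D(x)\vee t^{1/\alpha}$ and $|x-y|$ contributes an amount of order $q(t,x,y)$, and likewise around $y$. This is the origin of the logarithm in \eqref{e:CKSV}.
\end{example}

\begin{example}[Cusps]
Let $d\ge2$, $\ell\ge1$ and $D=\{(x_1,x'):0<x_1<1,\ |x'|<x_1^\ell\}$. For $x\in\overline D$ and $r\le1$,
\[
\mu(B(x,r))\asymp r\,\big(r\wedge(x_1+r)^\ell\big)^{d-1}.
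\]
The best doubling exponent is thus $n=1+(d-1)\ell$. By Theorem \ref{t:main3}, $p\asymp\wt p$ if and only if $\ell<1+\alpha/(d-1)$, and in that case $\|P_t\|_{1\to\infty}\asymp t^{-n/\alpha}$ for $t\le1$.

Suppose instead that $n>d+\alpha$. Let $r=t^{1/\alpha}\le 1$ and $w=(w_1,0)$ with $w_1^{n-1}=r^{d+\alpha-1}$. Then $\mu(B(w,r))\asymp r^{d+\alpha}$, and $\mu(B(w,\rho))\le C(\rho w_1^{n-1}+\rho^n)$ for $\rho\le1$. Summing over dyadic annuli gives $V(w,r)\asymp r^{d+\alpha}$. So $w$ is $\theta$-thick at time $t$ with $\theta$ independent of $t$. Theorem \ref{t:main1} and \eqref{e:ultra} yield $\|P_t\|_{1\to\infty}\asymp t^{-(d+\alpha)/\alpha}$ for $t\le1$. In particular, the exponent in \eqref{e:ultra} is optimal.
\end{example}

\subsection{Weighted forms}
\begin{example}[Polynomial weights]
Let $\mu=(1+|x|^2)^{-(d+\beta)/2}dx$ with $\beta>\alpha$. For $r\le1$,
\[
\mu(B(x,r))\asymp\frac{r^d}{(1+|x|)^{d+\beta}},\qquad V(x,r)\asymp\frac{r^d}{(1+|x|)^{d+\beta}}+\frac{r^{d+\alpha}}{(1+|x|)^{d+\alpha}}.
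\]
For $t\le 1$, points of $T_\eta(t)$ therefore satisfy $(1+|x|)^{\beta-\alpha}\le C/t$, while points with $(1+|x|)^{\beta-\alpha}=1/t$ are $\theta$-thick for a fixed $\theta$. By Theorems \ref{t:main1} and \ref{t:norms},
\[
\|P_t\|_{1\to\infty}\asymp t^{-\frac d\alpha-\frac{d+\beta}{\beta-\alpha}},\qquad t\le1.
\]
The upper bound in \cite[Corollary 1.2]{WW15} has the larger exponent $\frac d\alpha+\frac{d+\beta}{\beta-\alpha}\big(2+\frac d\alpha\big)$.
\end{example}

\begin{example}[Two atoms]\label{ex:atoms}
Let $\mu$ have mass $\eps$ at $0$ and mass $1$ at one other point. The process is a two-state chain, and $p(t,0,0)=(1+\eps^{-1}e^{-\lambda t})/(1+\eps)$ for some $\lambda>0$. Replacing $J$ by $2J$ doubles $\lambda$. When $e^{-\lambda t}=\eps^{1/2}$, the two heat kernels differ by the factor $(1+\eps^{-1/2})/2$, which is unbounded as $\eps\to0$. Hence no expression independent of $J$ is comparable to $p$ uniformly under {\bf (A)}.
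\end{example}

\section{Preliminary results}\label{s:prelim}

\subsection{The form and its semigroup}\label{ss:form}
The \emph{standard cutoff} of $B(x_0,r)$ is $\phi(x):=1\wedge(3-2|x-x_0|/r)_+$. Considering separately $x\in B(x_0,2r)$ and $x\notin B(x_0,2r)$, we see that
\begin{equation}\label{e:cutoff}
\int(\phi(x)-\phi(z))^2J(x,z)\,dz\le Cr^{-\alpha}k_r(x_0,x),\qquad\sE(\phi,\phi)\le Cr^{-\alpha}V(x_0,r).
\end{equation}
In the same way, every compactly supported Lipschitz function belongs to $\sF$.

\begin{lemma}\label{l:form}
{\rm (i)} $(\sF,\sE_1)$ is a Hilbert space, continuously embedded in $L^2_{\rm loc}(m_d)$.

{\rm (ii)} $C_c^\infty(\R^d)$ is dense in $\sF$.

{\rm (iii)} If $u\in\sH$, $b\ge0$ and $u\le b$ $\mu$-a.e., then $u\le b$ a.e.
\end{lemma}
\begin{proof}
(i) Average the inequality $u(z)^2\le2(u(z)-u(x))^2+2u(x)^2$ over $x$ in a ball of positive $\mu$-measure. This gives $\int u(z)^2k_1(0,z)\,dz\le C(\mu)\sE_1(u,u)$. A Cauchy sequence in $\sF$ therefore has a subsequence converging a.e., and completeness follows from Fatou's lemma.

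(ii) A bounded sequence in $\sF$ that converges to $u\in\sF$ in $L^2(\mu)$ and in $L^2_{\rm loc}(m_d)$ converges weakly, and closed subspaces are weakly closed. If $\phi$ is the standard cutoff of $B(0,R)$, then $\sE(\phi u,\phi u)\le2\sE(u,u)+CR^{-\alpha}\|u\|^2$ by \eqref{e:cutoff}. So we may assume that $u$ has compact support.

Let $u_\rho$ be its convolution with a standard mollifier supported in $B(0,\rho)$, and put $\Gamma u(x):=\int(u(x)-u(z))^2|x-z|^{-d-\alpha}dz$. Then
\[
|u_\rho(x)-u(x)|^2+\rho^2\sup_{B(x,2\rho)}|\nabla u_\rho|^2\le C\rho^{-d}\int_{B(x,3\rho)}(u(z)-u(x))^2dz\le C\rho^\alpha\Gamma u(x).
\]
By Jensen's inequality, $\int_{|z-x|\ge2\rho}(u_\rho(z)-u(x))^2|x-z|^{-d-\alpha}dz\le C\Gamma u(x)$. Hence $\Gamma u_\rho\le C\Gamma u$, and $u_\rho\to u$ in $L^2(\mu)$ as well as in $L^2(m_d)$.

(iii) The function $v=(u-b)_+\in\sF$ vanishes $\mu$-a.e. So $\sE_1(v,v)\le\sE(u,v)=0$.
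\end{proof}

The space $\sH$ is the $\sE_1$-orthogonal complement of the functions vanishing $\mu$-a.e. Truncation and projection onto $\sH$ both decrease the energy. Together with Lemma \ref{l:form}, this shows that $(\sE,\sH)$ is a regular Dirichlet form on $L^2(\supp\mu;\mu)$.

We regard $P_sf$ and $R_\lambda f:=\int_0^\infty e^{-\lambda s}P_sf\,ds$ as elements of $\sH$, hence as functions on $\R^d$. For a time-dependent function $u$ write
\[
\sL(u,v):=\la\partial_su,v\ra+\sE(u,v).
\]
By the spectral theorem, $u(s)=P_sf$ belongs to $C^1((0,\infty);\sF)$. Moreover, $\sL(u,v)=0$ and $\sE_\lambda(R_\lambda f,v)=\la f,v\ra$ for all $v\in\sF$, since both identities hold on $\sH$ and on its orthogonal complement. If $0\le f\le b$, then $P_sf$ and $\lambda R_\lambda f$ lie between $0$ and $b$ a.e.\ by Lemma \ref{l:form}(iii).

\subsection{Two averages}
Define the Markov operators
\[
A_ru(x):=\frac1{\omega r^d}\int k_r(x,z)u(z)\,dz,\qquad M_ru(x):=\frac1{V(x,r)}\int k_r(x,w)u(w)\,\mu(dw),\qquad H_r:=A_rM_r.
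\]
The kernel of $H_r$ with respect to $\mu$ is
\[
h_r(x,y):=\frac1{\omega r^d}\int\frac{k_r(x,z)k_r(z,y)}{V(z,r)}\,dz=\wt p(r^\alpha,x,y).
\]
Clearly $\mu(B(x,r))\le2^{d+\alpha}V(x,r)$. The triangle inequality gives
\begin{equation}\label{e:slow}
k_r(x,z)k_r(z,y)\le k_r(x,y),\qquad k_r(x,z)V(z,r)\le V(x,r),\qquad k_r(x,z)h_r(z,y)\le h_r(x,y).
\end{equation}
Thus $k_r(x,y)$, $V(x,r)$ and $h_r(x,y)$ change by a bounded factor when $x$ moves by a bounded multiple of $r$. The same holds for $A_ru(x)$, $M_ru(x)$ and $H_ru(x)$ when $u\ge0$. We use this without further comment. Restricting the integral defining $h_r$ to $B(x,r)$, and using \eqref{e:slow}, we get
\begin{equation}\label{e:h-bounds}
c\,\frac{k_r(x,y)}{V(x,r)}\le h_r(x,y)\le\frac1{V(x,r)}.
\end{equation}
For $\rho\le r$ we have $(\rho/r)^{d+\alpha}k_r\le k_\rho\le k_r$, and hence
\begin{equation}\label{e:scaling}
(\rho/r)^{d+\alpha}V(x,r)\le V(x,\rho)\le V(x,r),\qquad(\rho/r)^ah_r\le h_\rho\le(r/\rho)^ah_r.
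\end{equation}
Since one of $|x-w|$, $|w-z|$ is at least $|x-z|/2$, we also have the 3P inequality (cf.\ \cite{BJ07})
\begin{equation}\label{e:3P}
k_r(x,w)k_r(w,z)\le2^{d+\alpha}k_r(x,z)\big(k_r(x,w)+k_r(w,z)\big).
\end{equation}
Finally,
\begin{equation}\label{e:Ak}
A_\rho\big(k_r(\cdot,y)\big)(x)\le Ck_r(x,y)\quad\text{for all }\rho\le r.
\end{equation}
Indeed, if $|x-y|\le r$ or $|z-y|\ge|x-y|/2$, then $k_r(z,y)\le Ck_r(x,y)$. Otherwise $|x-z|\ge|x-y|/2>r/2$, and then $\rho^{-d}k_\rho(x,z)\le Cr^{-d}k_r(x,y)$. By superposition, \eqref{e:Ak} remains true with $k_r(\cdot,y)$ replaced by $V(\cdot,r)$, $h_r(\cdot,y)$ or $H_rf$, where $f\ge0$.

\begin{lemma}\label{l:nu}
Let $r,\eps>0$, and let $\nu$ be a measure with $\nu(B(z,r))\le\eps V(z,r)$ for all $z\in\R^d$. Then for all $x,y\in\R^d$,
\begin{align}
\int k_r(x,w)\,\nu(dw)&\le C\eps V(x,r),\label{e:nu1}\\
\int k_r(x,w)h_r(w,y)\,\nu(dw)&\le C\eps V(x,r)h_r(x,y),\label{e:nu2}\\
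\int h_r(x,w)h_r(w,y)\,\nu(dw)&\le C\eps h_r(x,y).\label{e:nu3}
\end{align}
The hypothesis holds for $\nu=\mu$ with $\eps=2^{d+\alpha}$, and for the restriction of $\mu$ to $T_\theta(r^\alpha)^c$ with $\eps=C\theta$.
\end{lemma}
\begin{proof}
Since $k_r(x,w)\le Cr^{-d}\int_{B(w,r)}k_r(x,z)\,dz$, the left side of \eqref{e:nu1} is at most $C\eps A_r(V(\cdot,r))(x)$. So \eqref{e:nu1} follows from \eqref{e:Ak}. By \eqref{e:3P} and \eqref{e:nu1},
\[
\int k_r(x,w)k_r(w,z)\,\nu(dw)\le C\eps k_r(x,z)\big(V(x,r)+V(z,r)\big).
\]
Multiply by $k_r(z,y)/(\omega r^dV(z,r))$ and integrate in $z$. By \eqref{e:Ak}, the left side of \eqref{e:nu2} is at most $C\eps(V(x,r)h_r(x,y)+k_r(x,y))$, and \eqref{e:h-bounds} gives \eqref{e:nu2}. Dividing \eqref{e:nu2} by $V(x,r)$ and applying $A_r$ in $x$ gives \eqref{e:nu3}.

For the last assertion, cover $B(z,r)\setminus T_\theta(r^\alpha)$ by a bounded number of balls $B(w,r)$ centered in this set. Each has measure at most $\theta V(w,r)\le C\theta V(z,r)$.
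\end{proof}

\subsection{A De Giorgi lemma}
Put $\gamma:=\alpha/(d+\alpha)$. The following Faber--Krahn inequality holds for every $\mu$.

\begin{lemma}\label{l:FK}
Let $0<\sigma\le3^{-d-\alpha}/2$. If $v\in\sF_{B(x_0,r)}$ and $\mu(\{v\ne0\})\le\sigma V(x_0,r)$, then $\|v\|^2\le C\sigma^\gamma r^\alpha\sE(v,v)$.
\end{lemma}
\begin{proof}
Let $\rho:=3r(2\sigma)^{1/(d+\alpha)}\le r$ and $z\in B(x_0,2r)$. By \eqref{e:slow} and \eqref{e:scaling}, $V(z,\rho)\ge2\sigma V(x_0,r)$. So $\{v=0\}$ carries at least half of the measure $k_\rho(z,w)\mu(dw)$. With $e(z):=\int(v(w)-v(z))^2k_\rho(z,w)\,\mu(dw)$, this gives $v(z)^2V(z,\rho)\le2e(z)$. Therefore
\[
\int v(w)^2k_\rho(z,w)\,\mu(dw)\le2e(z)+2v(z)^2V(z,\rho)\le6e(z).
\]
Integrating over $z\in B(x_0,2r)$ and using $k_\rho(z,w)\le\Lambda\rho^{d+\alpha}J(w,z)$, we obtain $\rho^d\|v\|^2\le C\rho^{d+\alpha}\sE(v,v)$.
\end{proof}

Let $I=(s_1,s_0]$. We call $u=(u(s))_{s\in I}$ \emph{admissible} if $\sup_{s\in I}\|u(s)\|_\infty<\infty$ and $u-l\in C^1(I;\sF)$ for some constant $l$. Time-independent functions are allowed. Let $\phi$ be Lipschitz with compact support and let $v=u_+$. Then $\phi v$ and $\phi^2v$ belong to $\sF$. Writing $u=v-u_-$ and expanding the integrand of $\sE(u,\phi^2v)$, we obtain
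\begin{equation}\label{e:energy}
\sL(u,\phi^2v)=\tfrac12\partial_s\|\phi v\|^2+\sE(\phi v,\phi v)+G_1+G_2-E,
\end{equation}
where
\begin{gather*}
G_1:=\iint u_-(x)(\phi^2v)(z)J(x,z)\,\mu(dx)dz,\qquad G_2:=\iint(\phi^2v)(x)u_-(z)J(x,z)\,\mu(dx)dz,\\
E:=\iint v(x)v(z)(\phi(x)-\phi(z))^2J(x,z)\,\mu(dx)dz.
\end{gather*}
These three terms are non-negative. Since $u$ is bounded, $E$ is finite, and hence so are $G_1$ and $G_2$.

\begin{lemma}\label{l:DG}
There is $C_0>0$, and for each $\eps\in(0,1)$ there is $\sigma=\sigma(\eps)>0$, with the following property. Let $B=B(x_0,r)$ and let $u$ be admissible on $I=(s_1,s_0]$. Suppose that either $s_0-s_1=r^\alpha$, or $\|\1_Bu_+(s)\|\to0$ as $s\downarrow s_1$. Suppose also that at every time $s\in I$:
\begin{enumerate}
\item[(a)] $\sL(u,v)\le r^{-\alpha}\int v\,d\mu$ for all non-negative $v\in\sF_B$ that vanish on $\{u\le0\}$;
\item[(b)] $u\le1$ a.e.\ on $B$, and $A_ru_+(x_0)\le1$;
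\item[(c)] $\mu(B\cap\{u>0\})\le\sigma V(x_0,r)$;
\item[(d)] $M_ru_-(x_0)\ge C_0M_ru_+(x_0)+\eps$.
\end{enumerate}
Then $u(s_0)\le\eps$ a.e.\ on $B(x_0,r/2)$.
\end{lemma}
\begin{proof}
Write $V=V(x_0,r)$ and $Q:=16^{1/\gamma}$. Note that $Q\ge16\vee2^{d+\alpha+1}$. For $j\ge0$ set
\[
r_j:=\tfrac12(1+2^{-j})r,\quad B_j:=B(x_0,r_j),\quad l_j:=(1-2^{-j})\eps,\quad v_j:=(u-l_j)_+,\quad\sigma_j:=\sigma Q^{-j}.
\]
Let $I_j:=(s_0-\frac12(1+2^{-j})r^\alpha,s_0]$ under the first alternative, and $I_j:=I$ under the second. Let $\phi_j:\R^d\to[0,1]$ equal $1$ on $B_{j+1}$, vanish outside $B(x_0,(r_j+r_{j+1})/2)$, and have Lipschitz constant $2^{j+3}/r$. Put $y_j:=\|\phi_jv_j\|^2$. We prove by induction that
\begin{equation}\label{e:induction}
\mu(B_j\cap\{u(s)>l_j\})\le\sigma_jV\quad\text{for all }s\in I_j.
\end{equation}
For $j=0$ this is (c). Assume it for all indices up to $j$, let $s\in I_j$, and apply \eqref{e:energy} to $u-l_j$ and $\phi_j$. We split $E$ according to whether $x\in B_j$. We shall use that a point $w\notin B$ is at distance at least $(r+|w-x_0|)/16$ from $\supp\phi_j$.

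Let $x\in B_j$. Using the first part of (b) for $z\in B$ and the second for $z\notin B$, we get
\[
\int v_j(z)(\phi_j(x)-\phi_j(z))^2J(x,z)\,dz\le C4^jr^{-\alpha}.
\]
So the part of $E$ with $x\in B_j$ is at most $C4^jr^{-\alpha}\sigma_jV$.

The remaining part equals $\int(\phi_j^2v_j)(z)\int_{B_j^c}v_j(x)J(x,z)\,\mu(dx)\,dz$. Let $z\in\supp\phi_j$. If $i<j$ and $x\in B_i\setminus B_{i+1}$, then $|x-z|\ge2^{-i-4}r$ and $v_j(x)\le\1_{\{u>l_i\}}(x)$. Hence the induction hypothesis gives
\[
\int_{B_j^c}v_j(x)J(x,z)\,\mu(dx)\le\frac{c_1V}{r^{d+\alpha}}\Big(M_ru_+(x_0)+\sum_{i<j}2^{i(d+\alpha)}\sigma_i\Big)\le\frac{c_1V}{r^{d+\alpha}}\big(M_ru_+(x_0)+2\sigma\big).
\]
On the other hand, $|x-z|\le r+|x-x_0|$ for all $x$, so
\[
\int(u-l_j)_-(x)J(x,z)\,\mu(dx)\ge\frac{V}{\Lambda r^{d+\alpha}}M_ru_-(x_0).
\]
Take $C_0:=c_1\Lambda$ and require $2C_0\sigma\le\eps$. By (d), the part of $E$ with $x\notin B_j$ is then at most $G_1$. Together with (a), this yields
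\begin{equation}\label{e:DG-energy}
\tfrac12y_j'+\sE(\phi_jv_j,\phi_jv_j)\le C4^jr^{-\alpha}\sigma_jV\quad\text{on }I_j.
\end{equation}

For small $\sigma$, Lemma \ref{l:FK} gives $\sE(\phi_jv_j,\phi_jv_j)\ge c\sigma_j^{-\gamma}r^{-\alpha}y_j$. Hence for $s'<s$ in $I_j$,
\[
y_j(s)\le y_j(s')\exp\big(-c\sigma_j^{-\gamma}r^{-\alpha}(s-s')\big)+C4^j\sigma_j^{1+\gamma}V.
\]
Let $s\in I_{j+1}$. Under the first alternative take $s'=s-2^{-j-2}r^\alpha$, and use $y_j(s')\le\sigma_jV$ and $e^{-\xi}\le1/\xi$. Under the second let $s'\downarrow s_1$. In both cases $y_j(s)\le C4^j\sigma_j^{1+\gamma}V$. By Chebyshev's inequality and the choice of $Q$,
\[
\mu(B_{j+1}\cap\{u(s)>l_{j+1}\})\le c_2\eps^{-2}16^j\sigma_j^{1+\gamma}V=c_2Q\eps^{-2}\sigma^\gamma\,\sigma_{j+1}V.
\]
This closes the induction if $c_2Q\eps^{-2}\sigma^\gamma\le1$.

Now $y_j(s_0)\to0$, and $|y_j'(s_0)|\le2\|\partial_su(s_0)\|\,y_j(s_0)^{1/2}\to0$. Since $4^j\sigma_j\to0$, \eqref{e:DG-energy} shows that $\phi_jv_j(s_0)\to0$ in $\sF$, hence in $L^2(\mu)$ and in $L^2_{\rm loc}(m_d)$. As $\phi_jv_j\ge(u-\eps)_+$ on $B(x_0,r/2)$, the lemma follows.
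\end{proof}

\section{Heat kernel upper bound}\label{s:upper}

This section is devoted to the following bound.

\begin{prop}\label{p:upper}
The heat kernel $p$ exists, and $p(t,x,y)\le C\wt p(t,x,y)$ for all $t>0$.
\end{prop}

We first derive a mean value inequality in which only the $\mu$-average carries a large constant.

\begin{lemma}\label{l:MV}
Let $f\in L_+$, $u(s)=P_sf$, $B=B(x_0,r)$, $b\ge0$ and $0\le s_1<s_0$. Suppose that either $s_0-s_1=r^\alpha$, or $s_1=0$ and $f\le b$ on $B$. Let $S,m>0$ be such that, for all $s\in(s_1,s_0]$,
\[
u(s)\le S\ \text{ a.e.\ on }B,\qquad A_ru(s)(x_0)\le S,\qquad M_ru(s)(x_0)\le m.
\]
Then for every $\eps\in(0,1)$ we have $u(s_0)\le b+2\eps S+K(\eps)m$ a.e.\ on $B(x_0,r/2)$.
\end{lemma}
\begin{proof}
Let $K:=(C_0+1)\vee(2^{d+\alpha}/\sigma(\eps))$ and $l:=b+\eps S+Km$. We apply Lemma \ref{l:DG} to $w:=(u-l)/S$. Conditions (a) and (b) are clear, and so is the condition at $s_1$. Condition (c) holds because $\mu(B\cap\{u>l\})\le2^{d+\alpha}V(x_0,r)m/l$. Condition (d) holds because $M_rw_+(x_0)\le m/S$ and $M_rw_-(x_0)\ge(l-m)/S\ge\eps+C_0m/S$.
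\end{proof}

Next we show that $h_r(\cdot,y)$ is a barrier up to time $r^\alpha$.

\begin{lemma}\label{l:barrier}
For all $r>0$, $0<s\le r^\alpha$ and $f\in L_+$, we have $H_rP_sf\le CH_rf$ on $\R^d$.
\end{lemma}
\begin{proof}
Fix $y\in\R^d$ and let $h:=h_r(\cdot,y)$. This function is bounded and has $\mu$-integral $1$, so $h\in L_+$. Since $H_rP_sf(y)=\la P_sh,f\ra$, it suffices to prove $P_sh\le Ch$.

Let $u(s):=P_sh$, $F:=h+\delta$ with $\delta>0$, and $I:=(0,r^\alpha/L]$, where the integer $L$ will be chosen below. The number $N:=\sup_{s\in I}\|u(s)/F\|_\infty$ is finite. By \eqref{e:Ak} and Lemma \ref{l:nu}, $A_rF+M_rF\le CF$.

Fix $x_0\in\R^d$, let $B=B(x_0,r)$, and let $\phi$ be its standard cutoff. We have $F\le b:=c_1F(x_0)$ on $B(x_0,2r)$. Apply \eqref{e:energy} to $u-b$, and note that $v=(u-b)_+\le NF$. We use \eqref{e:cutoff} for $z\in B(x_0,2r)$. For other $z$, only points $x\in\supp\phi$ contribute to $E$. This gives
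\[
E\le CN^2F(x_0)\,r^{-\alpha}V(x_0,r)\big(M_rF(x_0)+A_rF(x_0)\big)\le CN^2F(x_0)^2r^{-\alpha}V(x_0,r).
\]
Since $\partial_s\|\phi v\|^2\le2E$ and $\|\phi v(s)\|\to0$ as $s\downarrow0$, we get $\|\phi v(s)\|^2\le CL^{-1}N^2F(x_0)^2V(x_0,r)$ on $I$. By the Cauchy--Schwarz inequality,
\[
\int_{B(x_0,r)}\frac{u(s)}F\,d\mu\le C(1+L^{-1/2}N)V(x_0,r),\qquad s\in I.
\]
As $x_0$ is arbitrary, Lemma \ref{l:nu} applies to $\nu=(u(s)/F)\mu$. From \eqref{e:nu1} and \eqref{e:nu2},
\[
M_ru(s)(x)=\frac1{V(x,r)}\int k_r(x,w)F(w)\,\nu(dw)\le C(1+L^{-1/2}N)F(x).
\]

Now apply Lemma \ref{l:MV} with $s_1=0$, any $s_0\in I$, any $x_0$, $S=CNF(x_0)$ and $m=C(1+L^{-1/2}N)F(x_0)$. Covering $\R^d$ by countably many balls $B(x_0,r/2)$, we obtain
\[
N\le c_2\big(1+\eps N+K(\eps)(1+L^{-1/2}N)\big).
\]
Choose $\eps$ with $c_2\eps\le1/4$, and then $L$ with $c_2K(\eps)L^{-1/2}\le1/4$. It follows that $N\le c_3$. Letting $\delta\to0$ gives $P_sh\le c_3h$ for $s\in I$. Hence $P_sh=(P_{s/L})^Lh\le c_3^Lh$ for $s\le r^\alpha$.
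\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $r=t^{1/\alpha}$, $0\ne f\in L_+$, and $F:=H_rf+\delta$ with $\delta>0$. Put
\[
N:=\sup_{0<s\le t}(s/t)^{1+d/\alpha}\|P_sf/F\|_\infty<\infty.
\]
Fix $s_0\le t$ and $x_0\in\R^d$, and let $\rho:=(s_0/2)^{1/\alpha}$. For $s\in(s_0/2,s_0]$, \eqref{e:scaling}, \eqref{e:h-bounds} and Lemma \ref{l:barrier} give
\[
M_\rho P_sf\le(r/\rho)^{d+\alpha}M_rP_sf\le C(t/s_0)^{1+d/\alpha}H_rP_sf\le C(t/s_0)^{1+d/\alpha}F.
\]
By \eqref{e:Ak}, $A_\rho F\le CF$. So Lemma \ref{l:MV} applies on $B(x_0,\rho)$ with $s_1=s_0/2$, $b=0$,
\[
S=CN(t/s_0)^{1+d/\alpha}F(x_0),\qquad m=C(t/s_0)^{1+d/\alpha}F(x_0).
\]
Since $s_0$ and $x_0$ are arbitrary, $N\le c_1(\eps N+K(\eps))$. Taking $\eps$ small gives $N\le C$. Letting $\delta\to0$, we conclude that $0\le P_tf\le CH_rf$ for all $f\in L_+$. By the Radon--Nikodym theorem on the product space, $P_t$ has a kernel, and this kernel is at most $Ch_r$.
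\end{proof}

\section{Heat kernel lower bound}\label{s:lower}

We now prove the matching bound near thick points. It remains useful at later times.

\begin{prop}\label{p:lower}
For each $\theta\in(0,1]$ there is $C=C(\theta)$ such that, for all $s>0$, $t\ge s/2$ and $w\in T_\theta(s)$,
\[
p(t,x,y)\ge e^{-Ct/s}\,\wt p(s,x,y)\quad\text{on }\R^d\times B(w,s^{1/\alpha}).
\]
\end{prop}

The proof comes after three lemmas. The first is a weak Harnack inequality.

\begin{lemma}\label{l:WH}
Let $B=B(x_0,r)$, and let $u\ge0$ be admissible on $I=(s_0-2r^\alpha,s_0]$. Suppose that $\sL(u,\psi)+r^{-\alpha}\la u,\psi\ra\ge0$ on $I$ for all non-negative $\psi\in\sF_{B(x_0,2r)}$.

{\rm (i)} We have $u(s_0)\ge c\inf_{s\in I}M_ru(s)(x_0)$ a.e.\ on $B(x_0,r/2)$.

{\rm (ii)} If $u$ does not depend on time and $x_0\in T_\theta(r^\alpha)$, then $A_ru(x_0)\le C\theta^{-2}M_ru(x_0)$.
\end{lemma}
\begin{proof}
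Write $V=V(x_0,r)$, and let $\phi$ be the standard cutoff of $B$. For $\delta>0$ put
\[
w:=1-u/\delta,\qquad v:=w_+,\qquad Y:=\|\phi v\|^2/V.
\]
Then $v\le1$ and $\mu(B\cap\{u\le\delta/2\})/(4V)\le Y\le C$. If $0\le\psi\in\sF_{B(x_0,2r)}$ vanishes on $\{w\le0\}$, then
\begin{equation}\label{e:w-sub}
\sL(w,\psi)\le r^{-\alpha}\la u/\delta,\psi\ra\le r^{-\alpha}\int\psi\,d\mu.
\end{equation}
Apply \eqref{e:energy} to $w$. By \eqref{e:cutoff}, $E\le Cr^{-\alpha}V$. We have $J(x,z)\ge cr^{-d-\alpha}k_r(x_0,x)$ for $z\in\supp\phi$, and $J(x,z)\ge cr^{-d-\alpha}k_r(x_0,z)$ for $x\in\supp\phi$. Inserting these bounds in $G_1$ and $G_2$, we obtain
\begin{equation}\label{e:WH-ode}
r^\alpha Y'+c_1M_rw_-(x_0)\,\frac{m_d(B\cap\{u\le\delta/2\})}{m_d(B)}+c_1A_rw_-(x_0)\,Y\le c_2.
\end{equation}

(ii) Take any $\delta>2^{d+\alpha+2}\theta^{-1}M_ru(x_0)$. By Chebyshev's inequality, $\mu(B\cap\{u>\delta/2\})\le\theta V/2$, so $Y\ge\theta/8$. Since $Y'=0$, \eqref{e:WH-ode} gives $A_ru(x_0)/\delta-1\le A_rw_-(x_0)\le C/\theta$. This proves (ii).

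(i) We may assume that the infimum equals $1$. Let $\tau\in(0,1/4)$ be small, and let
\[
Z:=\big\{s\in I:\ m_d(B\cap\{u(s)\le\tau/2\})>m_d(B)/2\big\}.
\]
First take $\delta=\tau$. Then $M_rw_-(x_0)\ge1/\tau-1$, and integrating \eqref{e:WH-ode} over $I$ shows that $Z$ has length at most $C\tau r^\alpha$. For small $\tau$ this is at most $r^\alpha/2$.

Next take $\delta=\tau^2$. For $s\notin Z$ we have $w_-\ge1/(4\tau)$ on half of $B$, so $c_1A_rw_-(x_0)\ge c_3/\tau$. By \eqref{e:WH-ode}, the function $Y_1:=(Y-c_2\tau/c_3)_+$ satisfies
\[
r^\alpha Y_1'\le c_2\1_Z-(c_3/\tau)\1_{I\setminus Z}\,Y_1
\]
at almost every time. Gronwall's inequality on $[s-r^\alpha,s]$ gives $Y_1(s)\le Ce^{-c_3/(2\tau)}+C\tau$ for $s\in(s_0-r^\alpha,s_0]$. Hence
\[
\mu(B\cap\{u(s)\le\tau^2/2\})\le C\tau V,\qquad s\in(s_0-r^\alpha,s_0].
\]

Finally take $\delta=\tau^2/2$, and apply Lemma \ref{l:DG} to $w$ on $(s_0-r^\alpha,s_0]$ with $\eps=1/2$. Condition (a) is \eqref{e:w-sub}, and (b) holds because $w\le1$. We fix $\tau$ so small that $C\tau\le\sigma(1/2)$ and $2/\tau^2-1\ge C_0+1/2$. Then (c) and (d) hold as well. We conclude that $u(s_0)\ge\tau^2/4$ a.e.\ on $B(x_0,r/2)$.
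\end{proof}

For resolvents, the average $M_r$ in Lemma \ref{l:WH}(i) can be replaced by the larger average $H_r$.

\begin{lemma}\label{l:resolvent}
Let $f\in L_+$, $\lambda=r^{-\alpha}$ and $u=R_\lambda f$. Then $u\ge cH_ru$ a.e.
\end{lemma}
\begin{proof}
Lemma \ref{l:WH} applies to $u$ in every ball of radius $r$. Part (i) gives $u\ge cM_ru$ a.e., and hence $A_ru\ge cH_ru$ everywhere. By \eqref{e:nu1} we can fix $\theta=\theta(d,\alpha)$ such that $T:=T_\theta(r^\alpha)$ satisfies $M_r\1_{T^c}\le1/4$ on $\R^d$. By part (ii),
\begin{equation}\label{e:onT}
H_ru\le CA_ru\le CM_ru\le Cu\quad\text{a.e.\ on }T.
\end{equation}

It remains to prove $H_ru(x)\le CM_ru(x)$ for every $x$. Let $\pi(dw):=k_r(x,w)\mu(dw)/V(x,r)$, and let $R\ge0$ be a median of $|w-x|$ under $\pi$. Thus $\{|w-x|\le R\}$ and $\{|w-x|\ge R\}$ both have $\pi$-measure at least $1/2$.

If $|z-x|\le R$, then $k_r(z,w)\ge ck_r(x,w)$ whenever $|w-x|\ge R$. So $V(z,r)\ge cV(x,r)$. If $|z-x|>R$, then $k_r(w,z)\ge ck_r(x,z)$ whenever $|w-x|\le R$. Since $\pi(T\cap\{|w-x|\le R\})\ge1/4$, we get $k_r(x,z)\le C\int_Tk_r(w,z)\,\pi(dw)$.

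Split the $z$-integral in $H_ru(x)=A_rM_ru(x)$ according to these two cases. By \eqref{e:Ak} and \eqref{e:onT},
\[
H_ru(x)\le\frac{C}{V(x,r)}\int A_r(k_r(\cdot,y))(x)\,u(y)\,\mu(dy)+C\int_TH_ru\,d\pi\le CM_ru(x).\qedhere
\]
\end{proof}

We now pass from the resolvent to the semigroup.

\begin{lemma}\label{l:lower}
Let $t=r^\alpha$, $w\in T_\theta(t)$ and $f\in L_+$. For all $s\in[t/4,t]$ we have $P_sf\ge c(\theta)H_rf(w)$ a.e.\ on $B(w,r)$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\theta$. Write $B=B(w,r)$, $U=B(w,4r)$, $V=V(w,r)$ and $h=h_r(\cdot,w)$. Let $\phi$ be the standard cutoff of $B$.

Suppose that $\lambda\ge(2r)^{-\alpha}$, and that $g\in\sF$ satisfies $\sE_\lambda(g,v)=\lambda\la\1_B,v\ra$ for $v=g$ and for $v=\phi$. By the Cauchy--Schwarz inequality and \eqref{e:cutoff},
\[
\lambda^2\mu(B)^2=\sE_\lambda(g,\phi)^2\le\sE_\lambda(g,g)\,\sE_\lambda(\phi,\phi)\le C\lambda^2V\int_Bg\,d\mu.
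\]
Since $w$ is thick, it follows that
\begin{equation}\label{e:mass}
\int_Bg\,d\mu\ge cV.
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{e:step1}
P_s\1_U\ge cP_{s'}\1_B\quad\text{$\mu$-a.e.,\quad for }0<s'\le s\le t.
\end{equation}
Let $\lambda=(2r)^{-\alpha}$, and let $g\in\sF_U$ solve $\sE_\lambda(g,v)=\lambda\la\1_B,v\ra$ for all $v\in\sF_U$. Testing with $g_-$ and $(g-1)_+$ shows that $0\le g\le\1_U$. By Lemma \ref{l:WH}(i) with radius $2r$ and by \eqref{e:mass}, $g\ge c_1$ a.e.\ on $B$. Hence, with $\kappa:=\lambda/c_1$, we have $\sE(g,v)\le\kappa\la g,v\ra$ for all non-negative $v\in\sF_U$.

The function $v(s):=(e^{-\kappa s}g-P_sg)_+$ belongs to $\sF_U$, because $P_sg\ge0$ a.e. It satisfies
\[
\tfrac12\partial_s\|v\|^2=-\kappa e^{-\kappa s}\la g,v\ra+\sE(P_sg,v)\le-\sE(e^{-\kappa s}g-P_sg,v)\le0,
\]
and $\|v(s)\|\to0$ as $s\downarrow0$. So $P_sg\ge e^{-\kappa s}g$ $\mu$-a.e. Therefore $P_s\1_U\ge P_{s'}P_{s-s'}g\ge c_1e^{-\kappa t}P_{s'}\1_B$, which is \eqref{e:step1}.

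\emph{Step 2.} We show that
\begin{equation}\label{e:step2}
P_s\1_U\ge cVh\quad\text{$\mu$-a.e.,\quad for }t/8\le s\le t.
\end{equation}
Let $\eps\in(0,1)$, $\lambda=(\eps r)^{-\alpha}$ and $u=\lambda R_\lambda\1_B$. By Lemma \ref{l:resolvent}, \eqref{e:scaling} and \eqref{e:mass},
\[
u\ge cH_{\eps r}u\ge c\eps^aH_ru\ge c\eps^ah\int_Bu\,d\mu\ge c_2\eps^aVh.
\]
By Proposition \ref{p:upper} and \eqref{e:scaling}, $P_s\1_B\le C(s/t)^{a/\alpha}Vh\le C(\lambda s)^{a/\alpha}Vh$ for $s\ge t/8$. Since $\lambda t=\eps^{-\alpha}$,
\[
\int_{t/8}^\infty\lambda e^{-\lambda s}P_s\1_B\,ds\le c_3\exp(-\eps^{-\alpha}/16)\,Vh.
\]
The constants $c_2$ and $c_3$ do not depend on $\eps$. Fixing $\eps$ small, we obtain $\int_0^{t/8}\lambda e^{-\lambda s}P_s\1_B\,ds\ge cVh$. Now \eqref{e:step2} follows from \eqref{e:step1}.

\emph{Step 3.} By \eqref{e:step2} and symmetry, $\int_UP_sf\,d\mu\ge cVH_rf(w)$ for $s\in[t/8,t]$. Let $\rho:=(t/16)^{1/\alpha}$. For all $x_0\in B$ and all such $s$ we then have $M_\rho P_sf(x_0)\ge cH_rf(w)$. Applying Lemma \ref{l:WH}(i) in the balls $B(x_0,\rho)$, with $s_0\in[t/4,t]$, proves the lemma.
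\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Let $r=s^{1/\alpha}$, $B=B(w,r)$ and $n=\lceil t/s\rceil$. Then $n\le2t/s$ and $t/n\in[s/2,s]$. By \eqref{e:h-bounds}, $H_r\1_B(w)\ge c\theta$. So Lemma \ref{l:lower} gives a constant $c_1=c_1(\theta)\in(0,1)$ such that
\[
P_{t/n}f\ge c_1H_rf(w)\1_B\quad\text{for }f\in L_+,\qquad P_{t/n}\1_B\ge c_1\1_B.
\]
Iterating, $P_tf\ge c_1^nH_rf(w)\ge c\,c_1^nH_rf$ on $B$. Since $t/s\ge1/2$, we have $c\,c_1^n\ge e^{-Ct/s}$.
\end{proof}

\section{Proofs of main results and Green function estimates}\label{s:proofs}

Any union of open balls is the union of countably many of them. So the bound in Proposition \ref{p:lower} holds on $\R^d\times\{y:\dist(y,T_\theta(s))<s^{1/\alpha}\}$.

\begin{proof}[Proof of Theorem \ref{t:main1}]
Combine Proposition \ref{p:upper}, Proposition \ref{p:lower} with $s=t$, and the symmetry of $p$ and $\wt p$.
\end{proof}

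\begin{proof}[Proof of Theorem \ref{t:main2}]
We begin with the upper bound, which determines $\eta$. We identify operators with their kernels, and indicator functions with multiplication operators. For $k\ge0$ let
\[
t_k:=2^{-k}t,\qquad W_k:=H_{t_k^{1/\alpha}},\qquad\chi_k:=\1_{T_\eta(t_k)^c},\qquad Q_k:=(P_{t_k}\chi_k)^{2^k-1}P_{t_k}.
\]
Thus $Q_0=P_t$, and $Q_k$ counts the paths that lie outside $T_\eta(t_k)$ at all times $jt_k$, $0<j<2^k$.

By Proposition \ref{p:upper} and \eqref{e:scaling}, both $P_{t_k}$ and $P_{t_{k+1}}$ are at most $c_1W_k$. By \eqref{e:nu3}, $W_k\chi_kW_k\le c_2\eta W_k$. Fix $\eta\in(0,1]$ with $c_1c_2\eta\le1/e$. Then
\begin{equation}\label{e:thin}
(P_{t_k}\chi_k)^iP_s\le c_1e^{-i}W_k\quad\text{for }i\ge0\text{ and }s\in\{t_k,t_{k+1}\},
\end{equation}
and the same bound holds for the adjoint. In particular $Q_k\le Ce^{-2^k}2^{ka/\alpha}W_0$, which tends to $0$ as $k\to\infty$.

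Let $n=2^{k+1}$, $w_0=x$ and $w_n=y$. By the semigroup property,
\[
Q_k(x,y)=\int\prod_{j=1}^np(t_{k+1},w_{j-1},w_j)\prod_{\substack{0<j<n\\ j\text{ even}}}\chi_k(w_j)\ \mu(dw_1)\cdots\mu(dw_{n-1}).
\]
Insert the inequality
\[
1\le\prod_{0<j<n}\chi_{k+1}(w_j)+\sum_{0<j<n}\big(1-\chi_{k+1}(w_j)\big).
\]
The product contributes at most $Q_{k+1}$. In the $j$-th term of the sum, discard the factor $\chi_k(w_j)$ if $j$ is even. The part of the integral to the left of $w_j$ is then of the form \eqref{e:thin} with $i=\lceil j/2\rceil-1$. The part to the right is the adjoint of such a kernel with $i'=\lceil(n-j)/2\rceil-1$. Since $i+i'\ge2^k-2$ and $W_k\le CW_{k+1}$, this term is at most $Ce^{-2^k}\Pi(t_{k+1},x,y)$. Hence
\[
Q_k(x,y)\le Q_{k+1}(x,y)+C2^ke^{-2^k}\Pi(t_{k+1},x,y).
\]
Summing over $k$ gives
\begin{equation}\label{e:series}
p(t,x,y)\le C\sum_{k=0}^\infty2^ke^{-2^k}\,\Pi(2^{-k-1}t,x,y).
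\end{equation}
For $s=2^{-k-1}t$ we have $t/(4s)=2^{k-1}$, and $\sum_k2^ke^{-2^{k-1}}<\infty$. This proves the upper bound in \eqref{e:main2}.

For the lower bound, fix $s\le t$. By the semigroup property, symmetry and Proposition \ref{p:lower},
\[
p(t,x,y)\ge\int_{T_\eta(s)}p(t/2,x,w)\,p(t/2,y,w)\,\mu(dw)\ge e^{-Ct/s}\Pi(s,x,y).
\]
Each $\Pi(s,\cdot,\cdot)$ is finite by \eqref{e:nu3} and continuous by \eqref{e:slow}. So the supremum over $s\le t$ coincides with the supremum over a countable set, and the exceptional null sets can be combined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main3}]
Constants in this proof may depend on those in the assumed statement. The implication (ii)$\Rightarrow$(i) is contained in Theorem \ref{t:main1}.

(i)$\Rightarrow$(ii). Fix $x\in\supp\mu$ and $r>0$, and write $V=V(x,r)$. By (i), \eqref{e:scaling} and Proposition \ref{p:upper}, the kernels satisfy $H_r\le CP_{r^\alpha}P_{r^\alpha}\le CH_rH_r$. Since $\mu(B(x,r))>0$, this inequality holds at some pair of points in $B(x,r)$. By \eqref{e:h-bounds},
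\begin{equation}\label{e:nec}
c_1\le V\int h_r(x,w)^2\,\mu(dw).
\end{equation}
Let $L\ge1$, and split the integral defining $h_r(x,w)$ at $|z-x|=Lr$. By \eqref{e:slow},
\[
h_r(x,w)\le(1+L)^a\,\frac{k_r(x,w)}{V}+g(w),\quad\text{where }g\ge0\text{ and }\int g\,d\mu\le CL^{-\alpha}.
\]
Use this for one factor in \eqref{e:nec}. For the other, use $h_r(x,w)\le1/V$ and $\int h_r(x,w)\,\mu(dw)=1$. For any $K\ge1$ we get
\[
c_1\le CL^{-\alpha}+(1+L)^a\Big(\frac{\mu(B(x,Kr))}V+K^{-d-\alpha}\Big).
\]
Choosing first $L$ and then $K$ large gives $\mu(B(x,Kr))\ge cV\ge cV(x,Kr)$. As $r$ is arbitrary, (ii) follows.

(ii)$\Leftrightarrow$(iii). For $x\in\supp\mu$ put
\[
F(r):=\int_r^\infty\frac{\mu(B(x,\rho))}{\rho^{d+\alpha+1}}\,d\rho=\frac1{d+\alpha}\int\frac{\mu(dw)}{(r\vee|x-w|)^{d+\alpha}}\asymp\frac{V(x,r)}{r^{d+\alpha}}.
\]
Under (iii), $F(r)\le Cr^{-d-\alpha}\mu(B(x,r))$, which is (ii). Under (ii) there is $\eps>0$, independent of $x$, such that $-rF'(r)=r^{-d-\alpha}\mu(B(x,r))\ge\eps F(r)$ for almost all $r$. So $r^\eps F(r)$ is non-increasing. Since $\mu(B(x,r))\asymp r^{d+\alpha}F(r)$, (iii) holds with $n=d+\alpha-\eps$.
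\end{proof}

Let $G(x,y)\in[0,\infty]$ be the Green function, that is, the kernel of $\int_0^\infty P_t\,dt$. Integration in time removes the difference between the two sides of \eqref{e:main2}.

\begin{thm}\label{t:green}
For every $\mu$,
\[
G(x,y)\asymp\int_0^\infty\Pi(s,x,y)\,ds\qquad\text{and}\qquad G(x,y)\le C\int_{|x-y|}^\infty\frac{r^{\alpha-1}}{V(x,r)}\,dr.
\]
Under the equivalent conditions of Theorem \ref{t:main3}, and with constants depending also on those conditions,
\[
G(x,y)\asymp\int_{|x-y|}^\infty\frac{r^{\alpha-1}}{\mu(B(x,r))}\,dr.
\]
\end{thm}
\begin{proof}
For the first assertion, integrate \eqref{e:series} in $t$, and integrate the lower bound in \eqref{e:main2} with $s=t$. By Theorems \ref{t:main1} and \ref{t:main3}, the other two follow from
\begin{equation}\label{e:int-ptilde}
\int_0^\infty h_r(x,y)\,r^{\alpha-1}dr\asymp\int_R^\infty\frac{r^{\alpha-1}}{V(x,r)}\,dr,\qquad R:=|x-y|.
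\end{equation}
For $r\ge R/2$ we have $h_r(x,y)\asymp1/V(x,r)$ by \eqref{e:h-bounds}. Let $r<R/2$. If $|z-y|\ge R/2$, then \eqref{e:scaling} and \eqref{e:slow} give
\[
\frac{k_r(z,y)}{V(z,r)}\le\frac1{V(z,|z-y|)}\le\frac C{V(y,R)}\le\frac C{V(x,R)}.
\]
Otherwise $|z-x|\ge R/2$, and the same bound holds for $k_r(x,z)/V(z,r)$. Hence $h_r(x,y)\le C/V(x,R)$ for $r<R/2$. Since $V(x,\cdot)$ is doubling, \eqref{e:int-ptilde} follows.
\end{proof}

We finish with two global quantities. Define
\[
\Theta(s):=\sup_{w\in T_\eta(s)}\frac1{V(w,s^{1/\alpha})},\qquad N(s):=\int_{T_\eta(s)}\frac{\mu(dw)}{V(w,s^{1/\alpha})}.
\]

\begin{thm}\label{t:norms}
For every $\mu$ and all $t>0$,
\begin{align*}
\sup_{0<s\le t}e^{-Ct/s}\Theta(s)&\le\|P_t\|_{1\to\infty}\le C\sup_{0<s\le t}e^{-t/(4s)}\Theta(s),\\
\sup_{0<s\le t}e^{-Ct/s}N(s)&\le\Tr P_t\le C\sup_{0<s\le t}e^{-t/(4s)}N(s).
\end{align*}
\end{thm}
\begin{proof}
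Write $r=s^{1/\alpha}$. Since $h_r(w,y)\le1/V(w,r)$ and $H_r1=1$, we have $\Pi(s,x,y)\le\Theta(s)$. This gives the first upper bound. If $w\in T_\eta(s)$, then $B(w,r)$ has positive measure, and $\wt p(s,\cdot,\cdot)\ge c/V(w,r)$ on $B(w,r)\times B(w,r)$. So Proposition \ref{p:lower} gives the first lower bound.

Next, $\Tr P_t=\iint p(t/2,x,w)^2\mu(dx)\mu(dw)$. For $w\in T_\eta(s)$ we have $\int h_r(x,w)^2\mu(dx)\ge c/V(w,r)$ by \eqref{e:h-bounds}, so Proposition \ref{p:lower} gives the second lower bound. By Fubini's theorem, \eqref{e:nu3} and \eqref{e:h-bounds},
\[
\iint\Pi(s,x,y)^2\mu(dx)\mu(dy)\le C\int_{T_\eta(s)}\int h_r(w,w')^2\mu(dw')\,\mu(dw)\le CN(s).
\]
Apply Minkowski's inequality to \eqref{e:series} at time $t/2$. We get
\[
(\Tr P_t)^{1/2}\le C\sum_{k=0}^\infty2^ke^{-2^k}N(2^{-k-2}t)^{1/2}\le C\Big(\sup_{0<s\le t}e^{-t/(4s)}N(s)\Big)^{1/2}\sum_{k=0}^\infty2^ke^{-2^{k-1}},
\]
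which is the second upper bound.
\end{proof}

\end{document}
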